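\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Precise tail behavior and extreme values of\\ quadratic Dirichlet $L$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d$ be a fundamental discriminant drawn uniformly from $[-x,x]$. Granville and Soundararajan compared the probability that $L(1,\chi_d)>\eee^\gamma\tau$ with the tail of a random Euler product. They left open whether the two remain asymptotically equivalent as $\tau$ approaches its natural limit $\log\log x+\log\log\log x$. Using the recently established zero-free half-plane for Dirichlet $L$-functions, we prove the equivalence whenever the distance to this limit tends to infinity, however slowly. We obtain the same for small values and for $L(\alpha,\chi_d)$, $\alpha\in(1/2,1)$. In the remaining bounded window we raise the constant in the extreme values of $L(1,\chi_d)$ from $-0.3266\ldots$ to $-0.2059\ldots$, and we give a parallel improvement for $\zeta(1+\ii t)$.
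\end{abstract}

\section{Introduction and main results}

Let $\mathcal D(x)$ be the set of fundamental discriminants $d$ with $1<|d|\le x$, and let $\chi_d$ be the corresponding real characters. Denote by $\mmp_x$ the uniform distribution on $\mathcal D(x)$ and by $\me_x$ its expectation. All statements about $\mmp_x$ stay true, with the same proofs, if only discriminants of one given sign are kept. The values $\chi_d(p)$ at primes are modelled by independent random variables $\eta_p$ with
$$
\mmp\{\eta_p=1\}=\mmp\{\eta_p=-1\}=\frac{p}{2(p+1)},\qquad \mmp\{\eta_p=0\}=\frac1{p+1}.
$$
For $\alpha\in(1/2,1]$, the model of $S_d(\alpha):=\log|L(\alpha,\chi_d)|$ is therefore the almost surely convergent series
$$
S(\alpha):=-\sum_p\log(1-\eta_pp^{-\alpha}).
$$
We ask how far into the tails this model gives the correct frequency up to a factor $1+o(1)$.

Write $\log_j$ for the $j$-fold iterated logarithm and $\gamma$ for Euler's constant. Put
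$$
\Phi_x(\tau):=\mmp_x\{L(1,\chi_d)>\eee^\gamma\tau\},\qquad
\Psi_x(\tau):=\mmp_x\{L(1,\chi_d)<\zeta(2)/(\eee^\gamma\tau)\},
$$
and define $\Phi(\tau)$, $\Psi(\tau)$ in the same way with $\eee^{S(1)}$ in place of $L(1,\chi_d)$. By Proposition 1 in \cite{GS03}, both $-\log\Phi(\tau)$ and $-\log\Psi(\tau)$ are asymptotic to $\eee^{\tau-c_0}/\tau$, where $c_0=0.8187\ldots$. These probabilities become $o(1/x)$ once $\tau\ge\log_2x+\log_3x+c_0+\varepsilon$. From that point on $\Phi_x(\tau)\sim\Phi(\tau)$ is impossible.

For $\beta\in[1/2,1)$, let ${\rm ZF}(\beta)$ be the statement that no Dirichlet $L$-function vanishes in ${\rm Re}\,s>\beta$. The statement ${\rm ZF}(7/8)$ is the main theorem of the preprint \cite{OAI}, which thus supplies the assumption of our first result.

\begin{thm}\label{thm:main}
Assume ${\rm ZF}(\beta)$ for some $\beta<1$, and let $x$ be large.

\noindent If $\alpha=1$, then there is a constant $C$ such that, uniformly in $1\le\tau\le\log_2x+\log_3x-C$,
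$$
\frac{\Phi_x(\tau)}{\Phi(\tau)}=1+O\Big(\frac{\eee^\tau}{\log x\log_2x}\Big),\qquad
\frac{\Psi_x(\tau)}{\Psi(\tau)}=1+O\Big(\frac{\eee^\tau}{\log x\log_2x}\Big).
$$
If $\alpha\in(1/2,1)$, then there are $c,V_0>0$ such that, uniformly in $V_0\le V\le c(\log x)^{1-\alpha}(\log_2x)^{-\alpha}$,
$$
\frac{\mmp_x\{\pm S_d(\alpha)>V\}}{\mmp\{\pm S(\alpha)>V\}}
=1+O\Big(\frac{(V\log V)^{\alpha/(1-\alpha)}}{(\log x\log_2x)^\alpha}\Big).
$$
In both cases $\sup_{V\in\mr}|\mmp_x\{S_d(\alpha)\le V\}-\mmp\{S(\alpha)\le V\}|=O((\log x\log_2x)^{-\alpha})$.
\end{thm}

The closest earlier result is Theorem 1 of Granville and Soundararajan \cite{GS03}. It states that
$$
\Phi_x(\tau)/\Phi(\tau)=1+O\big((\log x)^{-5}+\eee^{\tau-R(x)}\big),\qquad\tau\le R(x).
$$
There $R(x)=\log_2x-2\log_3x+\log_4x-20$ unconditionally, and $R(x)=\log_2x-\log_3x-20$ under the generalized Riemann hypothesis ${\rm ZF}(1/2)$. In the longer range $\tau\le\log_2x+\log_3x-20$ they estimate only $\log\Phi_x(\tau)$, again under ${\rm ZF}(1/2)$. Their introduction ends with two possibilities: the asymptotic formula may persist to the edge of the viable range, or the distribution may change its nature just beyond $R(x)$. Theorem \ref{thm:main} excludes the second possibility and moves $R(x)$ to within a constant of the edge. The smallest frequencies covered drop from $\exp(-c\log x/(\log_2x)^2)$ to $x^{-c}$.

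For $\alpha<1$ our range is likewise the largest possible, apart from the value of $c$. Lamzouri \cite{Lam} found logarithmic asymptotics in a shorter range. For the Riemann zeta function at height $x$, Lamzouri, Lester and Radziwi\l\l\ \cite{LLR} proved a discrepancy bound $O((\log x)^{-\alpha})$ and precise tail asymptotics, also in a shorter range.

Theorem \ref{thm:main} leaves the window $\tau=\log_2x+\log_3x+O(1)$. To describe what we can prove there, put
$$
c_*:=\gamma-2\log\frac{\Gamma(1/4)}{2\Gamma(3/4)}=-0.2059\ldots,\qquad
\kappa_\alpha:=\int_0^\infty\Big(\frac{\sinh v}{v}\Big)^{1/\alpha}\frac{v\,\dd v}{\cosh^2v}.
$$
A proof of ${\rm ZF}(1/2)$ has been announced very recently, see \cite{Liu}. We keep it as an explicit assumption in the one statement that needs it.

\begin{thm}\label{thm:extreme}
Fix $\rho\in(0,1/2)$ and $a<c_*+\log(2\rho)$. Let $x$ be large and $\tau=\log_2x+\log_3x+a$.

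\noindent {\rm (a)} With no assumption on zeros, at least $x^{1-\rho}$ positive $d\in\mathcal D(x)$ satisfy $L(1,\chi_d)>\eee^\gamma\tau$.

\noindent {\rm (b)} Assume ${\rm ZF}(1/2)$. Then $\Phi_x(\tau)\ge x^{-\rho}$ and $\Psi_x(\tau)\ge x^{-\rho}$. If $\alpha\in(1/2,1)$ and $b<\rho^{1-\alpha}\kappa_\alpha^\alpha/(1-\alpha)$ are fixed, then
$$
\mmp_x\{\pm S_d(\alpha)>b(\log x)^{1-\alpha}(\log_2x)^{-\alpha}\}\ge x^{-\rho}.
$$
\end{thm}

Every $a<c_*$ is thus attained. Theorem 5a in \cite{GS03} gives $a<-\log(2\log2)=-0.3266\ldots$ under ${\rm ZF}(1/2)$, and the unconditional Theorem 5b there loses a term $\log_4x$. We know of no improvement of this constant in the later work on large values in the quadratic family, such as \cite{DM,DWZZ}. For $\alpha<1$, the conditional constant in \cite{Lam} is $(2\log2)^{\alpha-1}/(1-\alpha)$. By Jensen's inequality it is smaller than ours as $\rho\to1/2$.

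The proof of part (a) also applies to the zeta function.

\begin{thm}\label{thm:zeta}
Put $c_\zeta:=c_*+3\log2-2\sqrt2\log(1+\sqrt2)=-0.6194\ldots$. Fix $\rho\in(0,1)$ and $a<c_\zeta+\log\rho$. For large $x$, the set of $t\in[1,x]$ with
$$
|\zeta(1+\ii t)|>\eee^\gamma(\log_2x+\log_3x+a)
$$
has Lebesgue measure at least $x^{1-\rho}$.
\end{thm}

Such values were found with an unspecified constant in \cite{AMM}. The best explicit constant known to us is $-1-\log\log4=-1.3266\ldots$, see \cite{DW}. The conjectured one is $-0.0885\ldots$, see \cite{GS06}.

\begin{rem}
The lower bound in the second conjecture of Montgomery and Vaughan \cite{MV} (Conjecture 2 in \cite{GS03}) asks for a power of $x$ discriminants with $a=0$. Theorem \ref{thm:extreme} falls short of this, and we do not settle that conjecture.
\end{rem}

\section{The results in a wider context}\label{sec:context}

This section is informal, and no proof depends on it. It indicates why the results take their present form.

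Our main arithmetic input is that the mixed moments of the $\chi_d(p)$ and of the $\eta_p$ agree up to a negative power of $x$. Take $\alpha=1$ and reweight $\mmp$ by $1+\cos(uS(1))$, where $u$ is a large multiple of $\log x\log_2x$. Because of the primes in $[u,2u]$, no mixed moment changes by more than $1/x$. Yet the density of $S(1)$ now oscillates on the scale $1/u$, which moves $\Phi(\tau)$ by a relative amount of order $\eee^\tau/u$. A smaller error term in Theorem \ref{thm:main} should therefore require information of another kind.

The constants in the bounded window are related to coding theory. Suppose that giving $\chi_d(p)$ the mean $m$ has a convex cost $I(m)$, and that the total budget is $\frac12\log x$. The best allocation of the budget among the primes leads to
$$
a=-\log2-\int_0^1\log I'(m)\,\dd m .
$$
Prescribing the signs at the small primes corresponds to $I(m)=m\log2$, the rate in Plotkin's bound, and gives $-\log(2\log2)$. We use the rate in the first bound of McEliece, Rodemich, Rumsey and Welch \cite{MRRW}, which gives $c_*$. The Gilbert--Varshamov rate would give $c_0-\log2>0$, but we have no way of attaining it.

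\section{Outline of the approach}\label{sec:outline}

Fix $\alpha\in(1/2,1]$ and drop it from the notation. Implied constants may depend on $\alpha$ and $\beta$. Put
$$
Y:=\log x\log_2x,\qquad\theta:=2\alpha-1,\qquad Z:=(\log x)^{100/\theta}.
$$

We follow the scheme by which Iksanov and Wachtel \cite{IW} obtained the precise tails of $\sum_kk^{-\alpha}\eta_k$ for identically distributed $\eta_k$. They tilt the series, observe that the tilted variance tends to zero, and derive a local limit theorem from the remote terms, which the tilt hardly affects. For $S(1)$ itself a saddle point analysis is contained in \cite{GS03}. Here we tilt the arithmetic family as well and compare the two tilted laws.

Let $\psi(t):=\log\me[\eee^{tS}]$, $\sigma_t^2:=\psi''(t)$ and $\dd\mmp^{(t)}:=\eee^{tS-\psi(t)}\dd\mmp$ for $t\in\mr$. Under $\mmp^{(t)}$ the $\eta_p$ are independent, and $S$ has mean $\psi'(t)$ and variance $\sigma_t^2$. For $t\ne0$, put
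$$
f_t(v):=\eee^{-t(v-\psi'(t))}\1_{\{t(v-\psi'(t))>0\}}.
$$
Both tails are then described by the identity
\begin{equation}\label{eq:repr}
\mmp\{t(S-\psi'(t))>0\}=\eee^{\psi(t)-t\psi'(t)}\,\me^{(t)}[f_t(S)].
\end{equation}
The proof of Theorem \ref{thm:main} has four steps.

\noindent{\sc Step 1}. Estimate $\psi'$ and $\psi''$, and so locate the tilt that belongs to a given level (Proposition \ref{prop:saddle}).

\noindent{\sc Step 2}. Prove a local limit theorem under $\mmp^{(t)}$. It bounds the tilted density from above and the expectation in \eqref{eq:repr} from below (Proposition \ref{prop:local}).

\noindent{\sc Step 3}. Show that, after a sparse set of discriminants is removed, the complex exponential moments of $S_d$ and $S$ agree in a disc of radius of order $Y^\alpha$ (Proposition \ref{prop:moments}). For $\alpha=1$, the radius in \cite[Theorem 3]{GS03} is $10^{-3}\log x$ under ${\rm ZF}(1/2)$. We cut the primes into blocks and use Taylor polynomials of decreasing degrees, a device known from \cite{Harper,RS}.

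\noindent{\sc Step 4}. Apply Esseen's smoothing inequality to the two tilted laws.

Theorems \ref{thm:extreme} and \ref{thm:zeta} use a change of measure of the same shape, whose strength at $p$ is a function of $p/Y$. This time the exponential weights are put on the Fourier coefficients of the square root of the density. That square root is a resonator in the sense of \cite{Sound}, and cutting it down to its typical terms is in the spirit of \cite{BS}.

\section{Preparation for the proofs}

For $e\in\{-1,0,1\}$ write
$$
\xi_p(e):=-\log(1-ep^{-\alpha})=a_pe+b_pe^2,\qquad
a_p:={\rm artanh}(p^{-\alpha}),\quad b_p:=-\tfrac12\log(1-p^{-2\alpha}).
$$
We shall work with polynomials $Q$ in variables $e_p$, $p\le Z$, such as $S_Z:=\sum_{p\le Z}\xi_p(e_p)$. Under $\mmp$ we substitute $e_p=\eta_p$, and under $\mmp_x$ we substitute $e_p=\chi_d(p)$. The sum of the moduli of the coefficients of $Q$ is denoted by $\|Q\|$. This norm is submultiplicative, and $|Q|\le\|Q\|$.

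\subsection{Arithmetic estimates}

We quote two known facts. Let $\chi$ be a non-principal character modulo $q$, let $s=\sigma+\ii t$ with $|t|\le3q$, and let $X\ge2$ and $1/2\le\sigma_0\le\sigma-\varepsilon$. If $L(z,\chi)\ne0$ for ${\rm Re}\,z>\sigma_0$, $|{\rm Im}\,z-t|\le X+3$, then by \cite[Lemma 2.1]{GS03}
\begin{equation}\label{eq:approx}
\log L(s,\chi)=\sum_{2\le n\le X}\frac{\Lambda(n)\chi(n)}{n^s\log n}
+O_\varepsilon\big(X^{\sigma_0-\sigma}(\log X)^2\log q\big).
\end{equation}
For $\sigma\le1$ and $|t|\ge X+3$ the same formula holds for $\zeta$, with $\log|t|$ in place of $\log q$, see \cite[Lemma 1]{GS06}.

The second fact concerns zeros with real part at least $\sigma_0$, for a fixed $\sigma_0\in(1/2,1)$. The functions $L(s,\chi_d)$, $d\in\mathcal D(x)$, have together at most
\begin{equation}\label{eq:density}
x^{3(1-\sigma_0)/(2-\sigma_0)+o(1)}
\end{equation}
such zeros up to height $(\log x)^{O(1)}$, see \cite[Theorem 3]{HB}. By Ingham's theorem \cite[Chapter 9]{Tit}, the same bound holds for $\zeta$ up to height $2x$.

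\begin{lemma}\label{lem:bias}
Assume ${\rm ZF}(\beta)$. If each monomial of $Q$ involves $O(\log x)$ distinct variables, then
$$
|\me_x[Q]-\me[Q]|\le x^{\beta-1+o(1)}\|Q\|,
$$
uniformly in $Q$.
\end{lemma}
\begin{proof}
A monomial evaluated at $d$ equals $\chi_d(n)$, where the product of the distinct prime factors of $n$ is $\eee^{O(Y)}$. Let $n_1$ be the odd part of $n$. Write $d=\pm2^jm$ with $j\in\{0,2,3\}$ and $m$ odd, positive and squarefree. For a fixed sign and a fixed $j$, the indicator that $d$ is fundamental, multiplied by $\chi_d(n)$, equals $(\frac m{n_1})$ times a bounded function of $m$ modulo $8$. Up to $O(1)$, the sum $\sum_{d\in\mathcal D(x)}\chi_d(n)$ is therefore a combination, with bounded coefficients, of $O(1)$ sums
$$
\sum_{m\le x/2^j}\mu^2(m)\chi(m).
$$
We regard $\chi$ as a character modulo $q=2^k\prod_{p\mid n_1}p$, where $x\le2^k<2x$. Thus $x\le q\le\eee^{O(Y)}$.

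Suppose that $\chi$ is non-principal, and fix a small $\varepsilon>0$. Formula \eqref{eq:approx} with $\sigma_0=\beta$ and $X=(\log q)^{1/(1-\beta)}$ yields
$$
\log L(s,\chi)\ll(\log q)^{1-\varepsilon}=o(\log x),\qquad
\beta+\varepsilon\le{\rm Re}\,s\le2,\quad|{\rm Im}\,s|\le x .
$$
Apply Perron's formula, truncated at height $x$, to $L(s,\chi)/L(2s,\chi^2)$ and move the contour to ${\rm Re}\,s=\beta+\varepsilon$. This bounds the sum by $x^{\beta+\varepsilon+o(1)}$.

If $\chi$ is principal, M\"obius inversion shows that the sum equals $x$ times a constant depending only on $j$ and $n_1$, with an error
$$
\ll x^{1/2}\log x\prod_{p\mid q}(1+p^{-1/2})=x^{1/2+o(1)}.
$$

Hence $\sum_{d\in\mathcal D(x)}\chi_d(n)=c(n)x+O(x^{\beta+o(1)})$ uniformly in $n$, with $c(n)$ independent of $x$. For fixed $n$ the mean of $\chi_d(n)$ tends to the corresponding moment of the $\eta_p$, since the law of $\eta_p$ is given by the local densities of fundamental discriminants \cite[Section 1]{GS03}. This identifies $c(n)/c(1)$, and the claim follows by linearity.
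\end{proof}

\begin{lemma}\label{lem:short}
{\rm (a)} There is $\delta>0$ such that $S_d=S_Z+O((\log x)^{-5})$ for all but $O(x^{1-\delta})$ elements of $\mathcal D(x)$. If $\alpha=1$, one can take $\delta=1/2$. Under ${\rm ZF}(1/2)$ there are no exceptions.

\noindent{\rm (b)} For every $\varepsilon>0$ there is $A\ge2$ such that
$$
\log|\zeta(1+\ii t)|=-\sum_{p\le(\log x)^A}\log|1-p^{-1-\ii t}|+O((\log x)^{-5})
$$
for all $t\in[0,x]$ outside a set of measure $O(x^\varepsilon)$.
\end{lemma}
\begin{proof}
The sum in \eqref{eq:approx} differs from the logarithm of the Euler product over $p\le X$ by $O(X^{1/2-\sigma})$. For (a), use \eqref{eq:approx} and \eqref{eq:density} with $X=Z$ and $\sigma_0=\alpha-\theta/10>1/2$. The exponent in \eqref{eq:density} is then less than $1$, and it equals $3/11$ when $\alpha=1$. For (b), take $\sigma_0\in(1/2,1)$ with $3(1-\sigma_0)<\varepsilon$, and $A=10/(1-\sigma_0)$.
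\end{proof}

\subsection{A single term under the tilted measure}

In this subsection and in Section \ref{sec:main}, $T:=|t|+2$ and $N:=T^{1/\alpha}/\log T$.

\begin{lemma}\label{lem:term}
Let $e=1$ if $t\ge0$, and $e=-1$ otherwise.

\noindent{\rm (a)} For $k=1,2,3$, we have $\me^{(t)}|\xi_p(\eta_p)-\xi_p(e)|^k\ll\min(T^{-k},p^{-k\alpha})$.

\noindent{\rm (b)} There is $c>0$ such that, whenever $u\in\mr$ and $p^\alpha\ge\max(T,|u|)$,
$$
{\rm Var}^{(t)}\xi_p(\eta_p)\ge cp^{-2\alpha},\qquad
\big|\me^{(t)}[\eee^{\ii u\xi_p(\eta_p)}]\big|\le\exp(-cu^2p^{-2\alpha}).
$$
\end{lemma}
\begin{proof}
(a) The function $t\xi_p$ is largest at $e$, and its other two values are smaller by at least $|t|\log(1+p^{-\alpha})$. Since $\mmp\{\eta_p=e\}\ge1/3$, we get $\mmp^{(t)}\{\eta_p\ne e\}\ll\exp(-Tp^{-\alpha}/2)$. It remains to use $|\xi_p|\ll p^{-\alpha}$.

(b) Now $t\xi_p$ is bounded, so both $\mmp^{(t)}\{\eta_p=1\}$ and $\mmp^{(t)}\{\eta_p=-1\}$ are bounded away from zero. The corresponding values of $\xi_p$ differ by $2a_p$. This gives the variance bound. It also shows that the squared modulus of the characteristic function is at most $1-c'(1-\cos(2ua_p))$. Finally, $p^{-\alpha}\le a_p\le1.1p^{-\alpha}$, so that $2|u|a_p<\pi$.
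\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Steps 1, 2 and 3 are the content of the next three propositions.

\begin{assertion}\label{prop:saddle}
For all $t\in\mr$, we have $\sigma_t^2\asymp N/T^2\ll1$ and $0\le t\psi'(t)-\psi(t)\ll N$. If $\alpha=1$, then
$$
\psi'(t)=\begin{cases}\gamma+\log_2T+O(1/\log T),&t\ge0,\\
\log\zeta(2)-\gamma-\log_2T+O(1/\log T),&t<0.\end{cases}
$$
If $\alpha\in(1/2,1)$, then $|\psi'(t)|\asymp T^{1/\alpha-1}/\log T$ for large $|t|$.
\end{assertion}

\begin{assertion}\label{prop:local}
Uniformly in $t\in\mr$, the $\mmp^{(t)}$-distribution of $S$ has a density which is $O(1/\sigma_t)$. Uniformly in $t\neq0$, we have $\me^{(t)}[f_t(S)]\gg1/(T\sigma_t)$.
\end{assertion}

\begin{assertion}\label{prop:moments}
Assume ${\rm ZF}(\beta)$ for some $\beta<1$. There are $c_1,\delta_1>0$ and, for large $x$, a set $\mathcal G\subset\mathcal D(x)$ with $\mmp_x(\mathcal G^c)\le x^{-\delta_1}$, on which $|S_d|\le Z$, such that
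$$
\me_x[\eee^{zS_d}\1_{\mathcal G}]=\me[\eee^{zS}]+O\big((\log x)^{-3}\eee^{\psi({\rm Re}\,z)}\big)
$$
uniformly in complex $z$ with $|z|\le2c_1Y^\alpha$.
\end{assertion}

We first deduce the theorem, which is Step 4.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $U:=c_1Y^\alpha$ and let $|t|\le U$. Denote by $\mmp_x^{(t)}$ the probability measure on $\mathcal G$ with weights proportional to $\eee^{tS_d}$. Let $D(u)$ be the difference between the characteristic functions of $S_d$ under $\mmp_x^{(t)}$ and of $S$ under $\mmp^{(t)}$.

Proposition \ref{prop:moments}, applied at $t$ and at $t+\ii u$, gives $D(u)\ll(\log x)^{-3}$ for $|u|\le U$. Also $D(u)\ll Z|u|$, because $|S_d|\le Z$ on $\mathcal G$ and $\me^{(t)}|S|\le|\psi'(t)|+\sigma_t\ll T$. Esseen's inequality \cite[Section XVI.3]{Feller} and the density bound of Proposition \ref{prop:local} now yield
\begin{equation}\label{eq:kolm}
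\sup_{v\in\mr}\big|\mmp_x^{(t)}\{S_d\le v\}-\mmp^{(t)}\{S\le v\}\big|
\ll\int_{-U}^U\frac{|D(u)|}{|u|}\dd u+\frac1{\sigma_tU}\ll\frac1{\sigma_tU}.
\end{equation}
Indeed, the integral is $O((\log x)^{-3}\log_2x)$, while $\sigma_t\ll1$. The case $t=0$ proves the last assertion of the theorem.

Let $t\ne0$. The total variation of $f_t$ equals $2$. Hence \eqref{eq:kolm} and Proposition \ref{prop:local} give
$$
\me_x^{(t)}[f_t(S_d)]=\me^{(t)}[f_t(S)]\,(1+O(T/U)).
$$
The counterpart of \eqref{eq:repr} for the family is
$$
\mmp_x(\{t(S_d-\psi'(t))>0\}\cap\mathcal G)
=\me_x[\eee^{tS_d}\1_{\mathcal G}]\,\eee^{-t\psi'(t)}\,\me_x^{(t)}[f_t(S_d)].
$$
By Proposition \ref{prop:moments}, this equals $1+O(T/U)$ times the probability in \eqref{eq:repr}. By Propositions \ref{prop:saddle} and \ref{prop:local}, that probability is at least $\eee^{-O(N)}$. It exceeds $x^{-\delta_1/2}$ when $T\le c_2Y^\alpha$ and $c_2\le c_1$ is small enough. The set $\mathcal G^c$ is then negligible, and we obtain
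\begin{equation}\label{eq:final}
\frac{\mmp_x\{t(S_d-\psi'(t))>0\}}{\mmp\{t(S-\psi'(t))>0\}}=1+O(TY^{-\alpha}),\qquad t\neq 0,\quad T\le c_2Y^\alpha .
\end{equation}

It remains to choose $t$. Let $\alpha=1$ and $\tau\ge1$. Since
$$
\log\zeta(2)-\gamma<0<\psi'(0)<\tfrac12\log\zeta(2)<\gamma,
$$
the equation $\psi'(t)=\gamma+\log\tau$ has a positive root, and $\psi'(t)=\log\zeta(2)-\gamma-\log\tau$ has a negative root. By Proposition \ref{prop:saddle}, both satisfy $T\asymp\eee^\tau$. If $\alpha<1$ and $V$ is large, the root of $\psi'(t)=\pm V$ has the sign $\pm$ and satisfies $T\asymp(V\log V)^{\alpha/(1-\alpha)}$. Substitution into \eqref{eq:final} finishes the proof.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:saddle} and \ref{prop:local}}

\begin{proof}[Proof of Proposition \ref{prop:saddle}]
By Lemma \ref{lem:term}(a) and Chebyshev's bounds for primes,
\begin{equation}\label{eq:cumul}
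\sum_p\me^{(t)}\big|\xi_p(\eta_p)-\me^{(t)}[\xi_p(\eta_p)]\big|^k\ll N/T^k,\qquad k=2,3.
\end{equation}
By Lemma \ref{lem:term}(b), $\sigma_t^2\gg\sum_{p^\alpha\ge T}p^{-2\alpha}\asymp N/T^2$. This proves the first claim. The identities
$$
t\psi'(t)-\psi(t)=\int_0^ts\sigma_s^2\,\dd s,\qquad\psi'(t)=\psi'(0)+\int_0^t\sigma_s^2\,\dd s
$$
give the second claim and the last one.

Let $\alpha=1$. For $p\le T$, Lemma \ref{lem:term}(a) gives $\me^{(t)}[\xi_p(\eta_p)]=\xi_p(e)+O(1/T)$. For $p>T$ this mean is $O(Tp^{-2})$, because its value at $t=0$ and its derivative in $t$ are $O(p^{-2})$. Thus $\psi'(t)=\sum_{p\le T}\xi_p(e)+O(1/\log T)$, and Mertens' theorem applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $\varphi_t$ be the characteristic function of $(S-\psi'(t))/\sigma_t$ under $\mmp^{(t)}$. By \eqref{eq:cumul}, the Lyapunov ratio is $O(N^{-1/2})$. Hence $\varphi_t(v)\to\eee^{-v^2/2}$ as $|t|\to\infty$.

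Put $u=v/\sigma_t$ and $W=\max(T,|u|)$. Keeping only the primes with $p^\alpha\ge W$, we infer from Lemma \ref{lem:term}(b) that
$$
|\varphi_t(v)|\le\exp(-cu^2W^{1/\alpha-2}/\log W).
$$
If $|u|\le T$, the right-hand side is at most $\eee^{-c'v^2}$. If $|u|>T$, it is at most $\eee^{-c'|v|^{1/2}}$, because $|v|\ll|u|$. So the functions $\varphi_t$ have a common integrable majorant. By Fourier inversion, the corresponding densities $g_t$ are uniformly bounded, and they converge uniformly to the standard normal density as $|t|\to\infty$. Since $|t|\sigma_t\to\infty$,
$$
\me^{(t)}[f_t(S)]=\int_0^\infty\eee^{-|t|\sigma_tv}g_t(v\,{\rm sign}\,t)\,\dd v~\sim~\frac1{\sqrt{2\pi}\,|t|\sigma_t},\qquad|t|\to\infty .
$$
For $0<|t|\le t_0$, identity \eqref{eq:repr} shows that $\me^{(t)}[f_t(S)]$ is at least the smaller of the two positive numbers $\mmp\{S>\psi'(t_0)\}$ and $\mmp\{S<\psi'(-t_0)\}$.
\end{proof}

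\subsection{Proof of Proposition \ref{prop:moments}}

Put $y:=cY$ and $K:=y/\log y\sim c\log x$. The small constant $c$ will be fixed last. No other constant in this proof depends on $c$, provided that $x$ is large in terms of $c$. Write $z=\omega y^\alpha$ with $|\omega|\le1$.

\smallskip
\noindent{\sc Small primes}. Put $F:=\prod_{p\le y}\eee^{z\xi_p(e_p)}$ and $M:=\me|F|$. A function $f$ on $\{-1,0,1\}$ is a quadratic polynomial of norm at most $4\max|f|$. The modulus of $f=\eee^{z\xi_p}$ is largest at $1$ or at $-1$, so $\max|f|\le3\me|f(\eta_p)|$. Since there are at most $2K$ primes up to $y$,
\begin{equation}\label{eq:F}
\|F\|\le12^{2K}M,\qquad\me|F|^2\le3^{2K}M^2 .
\end{equation}

\noindent{\sc Blocks of large primes}. For $1\le j\le J:=\lceil\log(Z/y)\rceil$, put
$$
\Sigma_j:=y^\alpha\sum_{\eee^{j-1}y<p\le\min(\eee^jy,Z)}\xi_p(e_p).
$$
Then $J\ll\log_2x$ and $\eee^{zS_Z}=F\prod_j\eee^{\omega\Sigma_j}$. The $j$th block contains $O(\eee^jK)$ primes. Hence, with sums over that block,
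$$
\|\Sigma_j\|\ll\eee^jK,\qquad y^{2\alpha}\sum a_p^2\ll K\eee^{-j\theta},\qquad
y^\alpha\sum b_p\ll y^{-\alpha}K\eee^{-j\theta}\le(K\eee^{-j\theta})^{1/2}.
$$
The $\eta_p$ are independent, symmetric and bounded by $1$. The inequalities of Khinchin and Hoeffding therefore give
\begin{equation}\label{eq:subg}
\me[\Sigma_j^{2m}]\le(C_0mK\eee^{-j\theta})^m\quad(m\in\mathbb N),\qquad
\me[\eee^{2|\Sigma_j|}]\le C_0\exp(C_0K\eee^{-j\theta}).
\end{equation}
Put $G:=|F|\exp(\sum_j|\Sigma_j|)$. By \eqref{eq:F}, \eqref{eq:subg} and independence, there is a constant $C_1$ with
\begin{equation}\label{eq:G}
\me[G^2]\le\eee^{C_1K}M^2 .
\end{equation}

\noindent{\sc Choice of the parameters}. Put
$$
C_2:=2(C_1+5)/\theta,\quad m_j:=\lceil C_2K/j\rceil,\quad\lambda_j:=BK/j^3,\quad k_j:=\lceil10\lambda_j\rceil .
$$
Here $B\ge1$ is a constant so large that $2C_0C_2j^5B^{-2}\le\eee^{j\theta/2}$ for all $j\ge1$. Since $m_j\le2C_2K/j$ for $j\le J$, it follows from \eqref{eq:subg} that
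\begin{equation}\label{eq:markov}
\me[(\Sigma_j/\lambda_j)^{2m_j}]\le\eee^{-j\theta m_j/2}\le\eee^{-(C_1+5)K}.
\end{equation}
Define the polynomial
$$
Q_z:=F\prod_{j=1}^J\sum_{n=0}^{k_j}\frac{(\omega\Sigma_j)^n}{n!}.
$$
Both $|Q_z|$ and $|\eee^{zS_Z}|$ are at most $G$.

We have $\|\Sigma_j\|/\lambda_j\le\eee^{O(j)}$, $jm_j\ll K$ and $\sum_jjk_j\ll K$. Moreover, $\sum_{n\le k}(kL)^n/n!\le(\eee L)^k$ for $L\ge1$. Together with \eqref{eq:F}, these bounds show that the polynomials
\begin{equation}\label{eq:list}
(\Sigma_j/\lambda_j)^{2m_j},\qquad Q_z/M,\qquad|Q_z|^2/M^2
\end{equation}
have norms $\eee^{O(K)}$. Each of their monomials involves $O(K)$ variables. By Lemmas \ref{lem:bias} and \ref{lem:short}(a), we can now fix $c$ so small that the following two statements hold for large $x$. For each polynomial in \eqref{eq:list}, the means under $\mmp_x$ and $\mmp$ differ by at most $\eee^{-(C_1+5)K}$. The exceptional set of Lemma \ref{lem:short}(a) has $\mmp_x$-probability at most $\eee^{-(C_1+5)K}$.

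\smallskip
\noindent{\sc The set $\mathcal G$}. Let $\mathcal A$ be the event that $|\Sigma_j|\le\lambda_j$ for all $j\le J$. Let $\mathcal G$ consist of the non-exceptional $d$ for which $\mathcal A$ occurs. This set does not depend on $z$, and $|S_d|\le Z$ on it. By \eqref{eq:markov} and Markov's inequality,
$$
\max(\mmp(\mathcal A^c),\mmp_x(\mathcal G^c))\le(2J+1)\eee^{-(C_1+5)K}\le\eee^{-(C_1+4)K}.
$$
By \eqref{eq:G} and the choice of $c$, $\me_x|Q_z|^2\le2\eee^{C_1K}M^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\me_x[|Q_z|\1_{\mathcal G^c}]+\me[G\1_{\mathcal A^c}]\ll\eee^{-2K}M .
\end{equation}
Comparing the means of $Q_z$, we conclude that
\begin{equation}\label{eq:compare}
\me_x[Q_z\1_{\mathcal G}]=\me[Q_z\1_{\mathcal A}]+O(\eee^{-2K}M).
\end{equation}

\noindent{\sc Return to exponentials}. Put $\epsilon:=(\log x)^{-3}$. If $|w|\le k/10$, then $\sum_{n\le k}w^n/n!=\eee^w(1+O(\eee^{-k}))$. As $k_j\ge K/J^3$, this yields $Q_z=\eee^{zS_Z}(1+O(\epsilon))$ on $\mathcal A$. By Lemma \ref{lem:short}(a) and $|z|\le Y$, also $Q_z=\eee^{zS_d}(1+O(\epsilon))$ on $\mathcal G$. In the model,
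$$
\me[\eee^{z(S-S_Z)}]=\prod_{p>Z}\big(1+O(Y^2p^{-2\alpha})\big)=1+O(\epsilon).
$$
Since $\sum_j|\me[\Sigma_j]|=o(K)$, Jensen's inequality gives $M\ll\eee^{K+\psi({\rm Re}\,z)}$. Inserting these estimates and \eqref{eq:cs} into \eqref{eq:compare}, we arrive at
$$
\me_x[\eee^{zS_d}\1_{\mathcal G}]=\me[\eee^{zS}]
+O\big(\epsilon\,\eee^{\psi({\rm Re}\,z)}+\epsilon\,\me_x[\eee^{({\rm Re}\,z)S_d}\1_{\mathcal G}]\big).
$$
For real $z$ this relation shows that the last expectation is $O(\eee^{\psi({\rm Re}\,z)})$. The proposition follows with $2c_1=c^\alpha$ and $\delta_1=c$.\qed

\section{Proofs of Theorems \ref{thm:extreme} and \ref{thm:zeta}}

Let $\mathbb G$ be either the group $\{-1,1\}$ or the unit circle $\mathbb T$. In the second case we assume that $\alpha=1$. Let $\epsilon_p$ be independent and uniformly distributed on $\mathbb G$. Put
$$
P_X:=-\sum_{p\le X}\log|1-\epsilon_pp^{-\alpha}|=\sum_{p\le X}\sum_{k\ge1}\frac{{\rm Re}\,\epsilon_p^k}{kp^{k\alpha}},
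\qquad\Delta:=\frac{Y^{1-\alpha}}{\log Y}.
$$
Define $\lambda(a):=\gamma+\log_2Y+a\Delta$ if $\alpha=1$, and $\lambda(a):=a\Delta$ if $\alpha<1$. In the first case $\eee^{\lambda(a)}\ge\eee^\gamma(\log_2x+\log_3x+a)$. In the second case $\Delta\sim(\log x)^{1-\alpha}(\log_2x)^{-\alpha}$. Finally, put
$$
a(\rho):=\begin{cases}c_*+\log(2\rho),&\mathbb G=\{-1,1\},\ \alpha=1,\\
\rho^{1-\alpha}\kappa_\alpha^\alpha/(1-\alpha),&\mathbb G=\{-1,1\},\ \alpha<1,\\
c_\zeta+\log\rho,&\mathbb G=\mathbb T.\end{cases}
$$

\begin{assertion}\label{prop:res}
Let $\rho>0$ and $a<a(\rho)$. There is $H>0$ with the following property. For large $x$, there exists a real linear combination $R$ of at most $x^\rho$ characters $\prod_{p\le HY}\epsilon_p^{k_p}$ such that
$$
\me|R|^2=1\qquad\text{and}\qquad\me[P_{HY}|R|^2]\ge\lambda(a).
$$
\end{assertion}

The second ingredient adapts the eigenvector proof \cite{FT,NS} of the bound in \cite{MRRW}. Positivity of Fourier coefficients is also the basis of \cite{AMM}. Below it takes the place of the pigeonhole argument behind \cite[Theorem 5b]{GS03}.

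\begin{assertion}\label{prop:pos}
Let $\nu$ be a probability measure on a compact abelian group, and let $P$ be a real continuous function on this group with summable Fourier coefficients. Assume that all Fourier coefficients of $\nu$ and $P$ are nonnegative. Let $R$ be a linear combination of $n$ characters such that $\me|R|^2=1$ and $\me[P|R|^2]\ge\lambda\ge0$, where $\me$ refers to Haar measure. Then, for $h\in(0,1]$,
$$
\nu\{P>\lambda-h\}\ge\frac{h}{n(1+\max|P|)}.
$$
\end{assertion}

In the three proofs that follow, we fix $\rho'<\rho$ and $a<a'<a''<a(\rho')$, writing $a$ for $b$ when $\alpha<1$. We take $H$ and $R$ from Proposition \ref{prop:res} applied to $\rho'$ and $a''$. The terms of $P_X$ with $p>HY$ are independent of $R$ and have nonnegative means. Hence $\me[P_X|R|^2]\ge\lambda(a'')$ for all $X\ge HY$.

\begin{proof}[Proof of Theorem \ref{thm:extreme}(a)]
Choose $\ell$ and $\ell'$ independently and uniformly among the $x^{1/2+o(1)}$ primes in $(\sqrt x/2,\sqrt x]$ that are congruent to $1$ modulo $4$. Let $\nu$ be the law of the sign vector $(\chi_\ell(p)\chi_{\ell'}(p))_{p\le Z}$. Its Fourier coefficients are squares of real numbers. Proposition \ref{prop:pos} with $P=P_Z$ and $h=1/\log x$ shows that $P_Z>\lambda(a')$ for at least $x^{1-\rho'-o(1)}$ pairs $(\ell,\ell')$.

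At most $\sqrt x$ pairs have $\ell=\ell'$. Every other pair gives a fundamental discriminant $d=\ell\ell'\le x$ with $\chi_d=\chi_\ell\chi_{\ell'}$, and each $d$ arises twice. Discard the $O(\sqrt x)$ exceptions of Lemma \ref{lem:short}(a). Since $\rho'<\rho<1/2$, at least $x^{1-\rho}$ discriminants remain, and they satisfy $\log L(1,\chi_d)>\lambda(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extreme}(b)]
Regard $R$ as a multilinear polynomial in the variables $e_p$. By the Cauchy--Schwarz inequality, $\|R\|^2\le x^{\rho'}$. Put $W:=\prod_{p\le HY}e_p^2$ and
$$
Q_+:=WR(e)^2\big(S_Z-\lambda(a')\big),\qquad
Q_-:=WR(-e)^2\big(\log\zeta(2\alpha)-S_Z-\lambda(a')\big).
$$
We have $\me[W]\gg1/\log Y$. Given $W=1$, the variables $\eta_p$, $p\le HY$, are independent uniform signs. On this event $\xi_p(e_p)+\xi_p(-e_p)=2b_p$ for $p\le HY$, so that
$$
\log\zeta(2\alpha)-S_Z=\sum_{p\le HY}\xi_p(-e_p)+\Big(2\sum_{p>HY}b_p-\sum_{HY<p\le Z}\xi_p(e_p)\Big).
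$$
The expression in parentheses has a nonnegative mean. It follows that $\me[Q_\pm]\ge(a''-a')\Delta\,\me[W]$.

Further, $\|Q_\pm\|\le x^{\rho'+o(1)}$, and each monomial of $Q_\pm$ involves $O(\log x)$ variables. Since $\rho'<1/2$, Lemma \ref{lem:bias} with $\beta=1/2$ gives $\me_x[Q_\pm]\ge1/\log x$. Therefore
$$
\mmp_x\{Q_\pm>0\}\ge\me_x[Q_\pm]/\|Q_\pm\|\ge x^{-\rho}.
$$
Lemma \ref{lem:short}(a) now has no exceptions. Thus $Q_+>0$ implies $S_d>\lambda(a')-o(\Delta)$, and $Q_->0$ implies $S_d<\log\zeta(2\alpha)-\lambda(a')+o(\Delta)$. As $a'>a$, all claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
Take $A$ from Lemma \ref{lem:short}(b) with $\varepsilon=1-\rho$, and put $X=(\log x)^A$. Let $t$ be the difference of two independent uniform variables on $[0,x]$, and let $\nu$ be the law of $(p^{-\ii t})_{p\le X}$. The Fourier coefficients of $\nu$ are nonnegative. The density of $t$ is even and does not exceed $1/x$. By Proposition \ref{prop:pos} with $h=1/\log x$, we have $P_X>\lambda(a')$ on a subset of $[0,x]$ of measure at least $x^{1-\rho'-o(1)}$. It remains to remove $[0,1]$ and the exceptional set of Lemma \ref{lem:short}(b).
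\end{proof}

\subsection{Proof of Proposition \ref{prop:res}}

\noindent{\sc One coordinate}. Let $k$ range over $\{0,1\}$ if $\mathbb G=\{-1,1\}$, and over $\mathbb Z$ if $\mathbb G=\mathbb T$. For $v>0$, let $\pi_v$ be the probability distribution with weights proportional to $\eee^{-2v|k|}$. In the first case we also allow $v=0$. Put
$$
r_v(\epsilon):=\sum_k\sqrt{\pi_v(k)}\,\epsilon^k .
$$
In both cases direct summation gives
$$
\me|r_v(\epsilon)|^2=1,\qquad m:=\me[|r_v(\epsilon)|^2\,{\rm Re}\,\epsilon]=1/\cosh v .
$$
The $\pi_v$-mean $n(v)$ of $|k|$ equals $1/(1+\eee^{2v})$ and $1/\sinh2v$, respectively. The variable $-\log\pi_v(k)$ has variance $-2v^2n'(v)$, which is bounded. Its mean is the entropy of $\pi_v$, whose derivative in $v$ is $2vn'(v)$. As a function of $m$, the entropy is therefore $I(m)=\int_0^m\phi$, where
$$
\phi(m)=\frac v{\sinh v}\quad\text{if }\mathbb G=\{-1,1\},\qquad
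\phi(m)=\frac{v\cosh2v}{\sinh^3v}\quad\text{if }\mathbb G=\mathbb T .
$$
Both expressions decrease strictly in $v$, because $\coth v>\max(1,1/v)$. So $\phi$ is strictly increasing.

We need several integrals. For $z>0$,
$$
\int_0^1v^z\,\dd m=z\int_0^\infty\frac{v^{z-1}}{\cosh v}\dd v=2\Gamma(z+1)L(z,\chi_{-4}).
$$
Differentiate at $z=0$, using $L(0,\chi_{-4})=1/2$ and Lerch's formula $L'(0,\chi_{-4})=\log\frac{\Gamma(1/4)}{2\Gamma(3/4)}$. This gives $\int_0^1\log v\,\dd m=-c_*$. From $\sinh v=\sqrt{1-m^2}/m$ and $\cosh2v=(2-m^2)/m^2$ we get
$$
\int_0^1\log\sinh v\,\dd m=\log2,\qquad\int_0^1\log\cosh2v\,\dd m=2\sqrt2\log(1+\sqrt2).
$$
Consequently, for both groups,
\begin{equation}\label{eq:const}
a(\rho)=\log\rho-\int_0^1\log\phi(m)\,\dd m\qquad\text{if }\alpha=1 .
\end{equation}
The substitution $m=1/\cosh v$ also gives $\int_0^1\phi^{1-1/\alpha}\dd m=\kappa_\alpha$. In particular, $\kappa_1=1$.

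\smallskip
\noindent{\sc The profile}. Put $w(m):=\rho\kappa_\alpha^{-1}\phi(m)^{-1/\alpha}$. For $u>0$, let $\mu(u)$ be the length of the interval $\{m\in(0,1):w(m)>u\}$. The function $\mu$ is continuous, positive and nonincreasing. As $u\to0+$, we have $1-\mu(u)=O(u)$ and $I(\mu(u))=O(\log(1/u))$. Indeed, $\mu=1$ near $0$ if $\mathbb G=\{-1,1\}$, whereas $\phi(m)\sim1/(2(1-m))$ as $m\to1$ if $\mathbb G=\mathbb T$. By Fubini's theorem,
\begin{equation}\label{eq:budget}
\int_0^HI(\mu(u))\,\dd u<\int_0^\infty I(\mu(u))\,\dd u=\int_0^1\phi(m)w(m)\,\dd m=\rho .
\end{equation}
If $f$ is continuous on $(0,H]$ and $f(u)=O(u^{-s})$ for some $s<1$, then the prime number theorem gives
\begin{equation}\label{eq:riemann}
\sum_{p\le HY}f(p/Y)=\frac Y{\log Y}\Big(\int_0^Hf(u)\,\dd u+o(1)\Big),\qquad\text{where }\ \frac Y{\log Y}\sim\log x .
\end{equation}

\noindent{\sc The tilted mean}. Define $v_p$ by $1/\cosh v_p=\mu(p/Y)$, and put $R_0:=\prod_{p\le HY}r_{v_p}(\epsilon_p)$. Since $0\le1-{\rm Re}\,\epsilon^k\le k^2(1-{\rm Re}\,\epsilon)$,
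$$
\me[P_{HY}|R_0|^2]=\sum_{p\le HY}\Big(-\log(1-p^{-\alpha})-(1-\mu(p/Y))\big(p^{-\alpha}+O(p^{-2\alpha})\big)\Big).
$$
The $O$-terms contribute $o(\Delta)$, because $1-\mu(p/Y)\ll p/Y$. Now apply \eqref{eq:riemann}. For $\alpha=1$ use also Mertens' theorem with the error term $o(1/\log Y)$. The result is $\me[P_{HY}|R_0|^2]=\lambda(a_H)+o(\Delta)$, where
$$
a_H=\log H-\int_0^H\frac{1-\mu(u)}u\dd u=\int_0^1\log\min(H,w(m))\,\dd m\qquad\text{if }\alpha=1,
$$
$$
a_H=\int_0^H\mu(u)u^{-\alpha}\dd u=\frac1{1-\alpha}\int_0^1\min(H,w(m))^{1-\alpha}\dd m\qquad\text{if }\alpha<1 .
$$
By \eqref{eq:const} and the formula for $\kappa_\alpha$, we have $a_H\to a(\rho)$ as $H\to\infty$. Fix $H$ with $a_H>a$.

\smallskip
\noindent{\sc Truncation}. The squared coefficients of $R_0$ form the product distribution $\pi:=\prod_p\pi_{v_p}$ on multi-indices $\mathbf k=(k_p)$. Under $\pi$, the variable $-\log\pi(\mathbf k)$ has variance $O(\log x)$. By \eqref{eq:budget} and \eqref{eq:riemann}, its mean is $(\rho_H+o(1))\log x$ for some $\rho_H<\rho$. By Chebyshev's inequality, the set
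$$
\mathcal M:=\{\mathbf k:\pi(\mathbf k)\ge x^{-\rho}\}
$$
has $\pi$-measure $1-O(1/\log x)$. It has at most $x^\rho$ elements.

Let $R$ be the part of $R_0$ indexed by $\mathcal M$, rescaled so that $\me|R|^2=1$. Then $\me|R-R_0|^2\ll1/\log x$. Since $\max|P_{HY}|\ll Y^{1-\alpha}\log Y$, replacing $R_0$ by $R$ changes the tilted mean by
$$
O\big(Y^{1-\alpha}(\log Y)(\log x)^{-1/2}\big)=o(\Delta).
$$
This proves Proposition \ref{prop:res}.\qed

\subsection{Proof of Proposition \ref{prop:pos}}

Let $\mathcal M$ be the set of the $n$ characters. The matrix $(\widehat P(\chi\overline{\chi'}))_{\chi,\chi'\in\mathcal M}$ is symmetric and has nonnegative entries. By the assumption on $R$, its largest eigenvalue $\lambda_*$ is at least $\lambda$. The Perron--Frobenius theorem provides a unit eigenvector $(r_\chi)$ for $\lambda_*$ with nonnegative entries. Put $R_*:=\sum_{\chi\in\mathcal M}r_\chi\chi$.

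The Fourier coefficient of $(P-\lambda)R_*$ at $\chi\in\mathcal M$ equals $(\lambda_*-\lambda)r_\chi\ge0$. Outside $\mathcal M$ the coefficients coincide with those of $PR_*$ and are nonnegative as well. Hence $(P-\lambda)|R_*|^2$ has nonnegative Fourier coefficients. So does $|R_*|^2$, whose constant coefficient is $1$. Integrating term by term, we obtain
$$
\int(P-\lambda+h)|R_*|^2\,\dd\nu\ge h .
$$
The integrand is positive only where $P>\lambda-h$. There it is at most $n(1+\max|P|)$, because $|R_*|^2\le n$. This proves Proposition \ref{prop:pos}.\qed

\end{document}
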